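# A short proof that Type (II) Lawson–Osserman cones are unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Zhang proved that Lawson–Osserman cones of Type (II) are unstable by finding conjugate points in an auxiliary Riemannian surface. We give a direct proof. The cone has a unit normal field whose coordinates are constant multiples of the coordinates of the link. Minimality therefore gives the energy density of this field, and a 2×2 determinant then gives the second variation. No curvature is computed, no differential equation is solved, and the angle of the cone is never determined. The same formula yields Nie and Zhang's companion theorem on Type (I).

## 1. Statement and background

Let $f:S^n\to S^m$ be smooth, let $0<\theta<\pi/2$, and write $c=\cos\theta$, $s=\sin\theta$. Put
$$X(x)=(c\,x,\ s\,f(x)),\qquad M=X(S^n),\qquad C=\{R\,X(x):R>0,\ x\in S^n\}.$$
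Following Xu, Yang and Zhang [9], who generalized the examples of Lawson and Osserman [4], we call $C$ a *Lawson–Osserman cone of type $(n,p,k)$* if:

- **(a)** $M$ is minimal in $S^{n+m+1}$;
- **(b)** for the round metrics, $df$ has the singular value $\lambda>0$ with multiplicity $p<n$, and its other singular values are $0$;
- **(c)** the components of $f$ are spherical harmonics of degree $k$, that is, eigenfunctions of the round Laplacian with eigenvalue $E:=k(k+n-1)$.

These cones are divided in [9] into two classes.

- **Type (I):** $(n,p,k)=(3,2,2),\ (5,4,2),\ (5,4,4)$, or $n\ge 7$.
- **Type (II):** $(n,p)=(3,2)$ and $k\ge4$, or $(n,p)=(5,4)$ and $k\ge 6$.

For a compactly supported normal field $V$ on $C$, the second variation of volume is [6]
$$Q(V)=\int_C \Big(|(dV)^\perp|^2-|(dV)^\top|^2\Big). \tag{1}$$
Here $dV$ is the derivative of $V$ as a vector-valued function, and $\perp$ and $\top$ denote the parts normal and tangent to $C$. The cone is *stable* if $Q\ge 0$, and *unstable* otherwise.

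**Theorem 1** (Nie–Zhang [5, Theorem 1.1])**.** *Every Lawson–Osserman cone of Type (II) is unstable. In fact, every neighbourhood of the vertex has infinite Morse index.*

### Previous work

Harvey and Lawson [3] showed that the cone of type $(3,2,2)$ is area-minimizing. Xu, Yang and Zhang extended this to all cones with $k=2$ [10], and showed that Type (II) cones are not minimizing [9].

The only earlier proof of Theorem 1 that I know is that of [5], announced in [11]. It constructs a metric on a half-plane in which $C$ becomes a geodesic, and computes the Gauss curvature of that metric. It then eliminates $\theta$ using an algebraic minimality condition from [9], passes to arc length, and solves the Jacobi equation to find conjugate points.

More recently, Ding and Zhang [2] determined the nonpositive spectrum of the Jacobi operator of the link of the $(3,2,2)$ cone. Its first eigenfield is the field $\nu$ used below.

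### What is new

The deformations we use are those of [5], viewed in Euclidean space. The final one-variable step is Simons' classical argument for cones [6]; see [1] for an account in higher codimension.

The new part is the evaluation of $Q$ in Steps 1 and 2. It replaces the quotient metric, its curvature, the calculation of $\theta$ and the Jacobi equation. Apart from (1), the only result quoted is the basic identity $\Delta X=-nX$ for an $n$-dimensional minimal submanifold of a unit sphere [7]. The proof uses only the definitions from [5] and [9].

Section 2 is the whole proof of Theorem 1. Section 3 deduces Theorems 1.2 and 5.1 of [5]. Section 4 is an independent complement, which shows that for $n\geq7$ the cones are stable under all variations.

## 2. Proof of Theorem 1

Let $g$ be the metric induced on $S^n$ by $X$, and set
$$\nu=(-s\,x,\ c\,f).$$

**Step 1: the length of $d\nu$.** If a vector-valued function satisfies $|F|=1$ and $\Delta F=-\Lambda F$, then $|dF|^2=\Lambda$, because $0=\frac12\Delta|F|^2=|dF|^2-\Lambda$.

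By (c), this applies to $f$ in the round metric, with $\Lambda=E$. It also applies to $f$ and $\nu$ in the metric $g$, with $\Lambda=n$: their coordinates are constant multiples of coordinates of $X$, and $\Delta_gX=-nX$ by (a). Hence
$$p\lambda^2=E,\qquad |df|_g^2=|d\nu|_g^2=n. \tag{2}$$

**Step 2: the normal part of $d\nu$.** At a point $x$, rescale the singular directions of $df$ to a $g$-orthonormal basis $e_1,\dots,e_n$, listing the kernel last. Put $a_j=dx(e_j)$ and $b_j=df(e_j)$. The vectors $x,a_1,\dots,a_n$ are pairwise orthogonal, and so are $f,b_1,\dots,b_n$. By (b), the vectors $b_1,\dots,b_p$ have equal length and the other $b_j$ vanish. So (b) and (2) give
$$|a_j|=|b_j|/\lambda,\qquad |b_j|^2=n/p\qquad (j\le p).$$

The tangent space of $C$ has the orthonormal basis $X,T_1,\dots,T_n$, where $T_j=(c\,a_j,\ s\,b_j)$. Thus $\nu$ is a unit normal to $C$. The vector $d\nu(e_j)=(-s\,a_j,\ c\,b_j)$ is orthogonal to every member of this basis except possibly $T_j$. The length of its normal part is therefore the area of the parallelogram that it spans with $T_j$, namely
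$$\det\begin{pmatrix} c|a_j| & s|b_j|\\ -s|a_j| & c|b_j|\end{pmatrix}=|a_j||b_j|.$$
Summing the squares and using (2), we obtain
$$|(d\nu)^\perp|_g^2=\frac{p\,(n/p)^2}{\lambda^2}=\frac{n^2}{E},\qquad |(d\nu)^\top|_g^2=n-\frac{n^2}{E}. \tag{3}$$

**Step 3: a radial cutoff.** The metric of $C$ is $dR^2+R^2g$. For $u\in C_c^\infty(0,\infty)$, formulas (1) and (3) give
$$Q(u\nu)=\operatorname{vol}(M)\int_0^\infty\Big[u'^2-\Big(n-\frac{2n^2}{E}\Big)\frac{u^2}{R^2}\Big]R^n\,dR .$$
Write $u=R^{-(n-1)/2}w(t)$ with $t=\log R$. Then $u'^2R^n\,dR=(w'-\frac{n-1}{2}w)^2\,dt$, and the cross term integrates to zero. Therefore
$$Q(u\nu)=\operatorname{vol}(M)\int_{\mathbb R}\big(w'^2-D\,w^2\big)\,dt,\qquad D=n-\frac{2n^2}{E}-\frac{(n-1)^2}{4}. \tag{4}$$

For Type (II), $D$ is positive:

- if $n=3$ and $k\ge4$, then $E\ge24$ and $D=2-18/E>0$;
- if $n=5$ and $k\ge6$, then $E\ge60$ and $D=1-50/E>0$.

Take $0\ne\chi\in C_c^\infty(\mathbb R)$ and $w(t)=\chi(\varepsilon t)$. The integral in (4) equals $\varepsilon\int\chi'^2-\varepsilon^{-1}D\int\chi^2$, which is negative for small $\varepsilon>0$. So $C$ is unstable. Translating $w$ towards $t=-\infty$ gives infinitely many such fields, with disjoint supports, in any neighbourhood of the vertex. ∎

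**Remark.** The deformed cone $RX+\tau u\nu$ is
$$\big((cR-\tau su)\,x,\ (sR+\tau cu)\,f(x)\big).$$
For small $\tau$, the map $R\mapsto cR-\tau su(R)$ is a diffeomorphism of $(0,\infty)$, so this is still a graph. Taking $u$ supported near the vertex, we see that the singular solution of the Dirichlet problem on the unit ball is unstable among graphs with the same boundary values.

## 3. The theorem on segments

Nie and Zhang give the half-plane $\{(r,\rho):r>0\}$ the metric
$$g_0=\operatorname{vol}(S^n)^2\,(r^2+\lambda^2\rho^2)^p\,r^{2(n-p)}\,(dr^2+d\rho^2).$$
They call $\{(r,r\tan\theta):0<r\le1\}$ the *LOC segment*. Their result about it also follows from (4).

**Theorem 2** ([5, Theorems 1.2 and 5.1])**.** *The LOC segment is a stable geodesic for Type (I) and an unstable geodesic for Type (II).*

*Proof.* A curve $(r(t),\rho(t))$ lifts to the map $(t,x)\mapsto(r(t)x,\ \rho(t)f(x))$. Differentiate the lift along $\partial_t$ and along the singular directions of $df$ of round length one. The resulting vectors are pairwise orthogonal. Their lengths are $(\dot r^2+\dot\rho^2)^{1/2}$ once, $(r^2+\lambda^2\rho^2)^{1/2}$ repeated $p$ times, and $r$ repeated $n-p$ times. So the $g_0$-length of a curve is the volume of its lift, as observed in [5].

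Since $g_0$ is conformal to the Euclidean metric, every normal field along the ray $R\mapsto R\,(c,s)$ has the form $u(R)\,(-s,c)$. The curve $R\,(c,s)+\tau u\,(-s,c)$ lifts to $RX+\tau u\nu$. As $C$ is minimal, the ray is a geodesic, and its index form is (4).

For Type (II), Step 3 gives instability. For Type (I), $D<0$ in each case:

- if $n=3$, then $E=8$ and $D=2-18/8<0$;
- if $n=5$, then $E\le32$ and $D=1-50/E<0$;
- if $n\ge7$, then $D<n-(n-1)^2/4<0$.

Hence (4) is positive definite for Type (I). ∎

## 4. Complement: full stability for $n\ge7$

Theorem 2 concerns only the variations $u(R)\nu$. The stability of Type (I) cones with $k>2$ under all variations was left open in [5, §1] and [11, Remark 3.4]. For $n\ge7$ there is a short argument, which I have not found in the literature.

**Proposition 3.** *Let $M^n$ be a closed minimal submanifold of a unit sphere, with nonnegative sectional curvature. Then every compactly supported normal field $V$ on the cone $C$ over $M$ satisfies*
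$$Q(V)\ge\Big(\frac{(n-1)^2}{4}-n\Big)\int_C\frac{|V|^2}{R^2}.$$
*In particular, $C$ is stable if $n\ge6$.*

*Proof.* Let $B$ be the second fundamental form of $M$ in the sphere, and let $\xi$ be a unit normal. Diagonalize $\langle B,\xi\rangle$ in an orthonormal basis, with eigenvalues $\kappa_i$, and put $S=\sum\kappa_i^2$.

Minimality gives $\sum B_{ii}=0$ and $\sum\kappa_i=0$. The Gauss equation gives $\langle B_{ii},B_{jj}\rangle=K_{ij}-1+|B_{ij}|^2\ge-1$ for $i\ne j$, where $K_{ij}$ is the sectional curvature. Since $S=\langle\sum\kappa_iB_{ii},\xi\rangle$,
$$S^2\le\Big|\sum_i\kappa_iB_{ii}\Big|^2=-\sum_{i<j}(\kappa_i-\kappa_j)^2\langle B_{ii},B_{jj}\rangle\le\sum_{i<j}(\kappa_i-\kappa_j)^2=nS.$$
Thus $S\le n$, and so $|(dV)^\top|^2\le n|V|^2/R^2$ on $C$.

The normal spaces of $C$ are constant along rays, so $|(dV)^\perp|^2\ge|\partial_RV|^2$. On each ray, the substitution of Step 3 gives
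$$\int|\partial_RV|^2R^n\,dR\ge\frac{(n-1)^2}{4}\int|V|^2R^{n-2}\,dR.$$
Inserting these three bounds in (1) proves the claim. ∎

**Corollary 4.** *Every Lawson–Osserman cone of type $(n,p,k)$ with $n\ge7$ is stable.*

*Proof.* By the structure theorem of [9], $f$ is a Hopf fibration followed by a homothetic minimal immersion. Hence $g$ is a constant multiple of the metric obtained from the round one by multiplying it along the Hopf fibres by $t=c^2/(c^2+s^2\lambda^2)$. Such metrics have positive sectional curvature for $0<t<4/3$ [8, Theorem A]. Here $0<t<1$, so Proposition 3 applies. ∎

The cones of types $(3,2,2)$ and $(5,4,2)$ are minimizing [3, 10], and hence stable. Thus $(5,4,4)$ is the only type whose stability under all variations is not decided by these results.
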